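\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\pd{\partial}
\def\re{\mathbb{R}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}
\title[Lagrangian mean curvature equation]{The Lagrangian mean curvature equation across the critical phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lagrangian mean curvature equation when the phase is allowed to cross the critical value. For $C^{1,1}$ phases, we show that the interior gradient estimate holds at a point as soon as the phase is critical or supercritical at that one point. For Lipschitz phases, we show that viscosity solutions are regular near almost every such point. An example in dimension three shows that they need not be regular near every such point. In the subcritical range, we construct solutions with smooth phase whose singular set is an arbitrary closed subset of an analytic hypersurface.
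\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of continuous viscosity solutions of the Lagrangian mean curvature equation
\begin{equation}\label{s}
F(D^2u)=\sum_{i=1}^n\arctan\lambda_i=\psi(x),\qquad x\in B_1\subset\re^n,\quad n\ge3.
\end{equation}
The $\lambda_i$ are the eigenvalues of $D^2u$, and the phase $\psi$ is continuous with values in $(-n\pi/2,n\pi/2)$. We call a point \emph{regular} if $u$ is $C^2$ near it, and \emph{singular} otherwise.

\smallskip
By Harvey--Lawson \cite{HL}, the graph $(x,Du(x))$ of a smooth solution has mean curvature vector $J\nabla_g\psi$, and it minimizes volume when $\psi$ is constant. Yuan \cite{Y} found that the level sets of $F$ are convex when $|\psi|$ is at least the \emph{critical} value
\[
\Theta_c=(n-2)\frac{\pi}{2}.
\]
Larger values of $|\psi|$ are \emph{supercritical}, and smaller ones are \emph{subcritical}.

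\smallskip
Bhattacharya--Mooney--Shankar \cite{BMS} bounded $|Du(0)|$ in terms of the oscillation of $u$ for $C^2$ phases with $\psi\ge\Theta_c$ throughout $B_1$. Chen--Zhou--Zhu \cite{CZZ} extended this to Lipschitz phases, under the same inequality. Such a phase can touch the critical value but cannot cross it. Our main result is that, for $C^{1,1}$ phases, the inequality is needed only at the point where the gradient is estimated.

\begin{theorem}\label{thm:grad}
Let $u$ be a bounded viscosity solution of \eqref{s} on $B_1$. Suppose that $\psi$ is Lipschitz with constant $K\ge1$, and that for some vector $b$ with $|b|\le K$,
\begin{equation}\label{par}
\psi(x)\ge\Theta_c+b\cdot x-K|x|^2\qquad\text{in }B_1.
\end{equation}
Then $u$ is Lipschitz on $B_{1/\Lambda}$ with constant
\begin{equation}\label{est}
\Lambda=\exp\exp\big(C(n)(1+K\osc_{B_1}u)\big).
\end{equation}
In particular, this holds for every $\psi\in C^{1,1}(B_1)$ with
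\[
|\psi(0)|\ge\Theta_c,
\]
where $K=1+\|D\psi\|_{L^\infty}+\|D^2\psi\|_{L^\infty}$.
\end{theorem}

The condition on $\psi(0)$ cannot be dropped, since Fan--Li--Wang \cite{FLW} showed that the gradient estimate fails for constant subcritical phases.

\smallskip
When $\psi\ge\Theta_c$ on a whole ball, the gradient estimate is followed by a Hessian estimate. For phases that cross the critical value, we obtain regularity almost everywhere on the critical and supercritical set.

\begin{theorem}\label{thm:ae}
Let $u$ be a viscosity solution of \eqref{s} on $B_1$, where $\psi$ is locally Lipschitz. Then almost every point of the relatively closed set $\{|\psi|\ge\Theta_c\}$ is regular.
\end{theorem}

The set in Theorem \ref{thm:ae} may have positive measure and empty interior. In that case none of its points has a neighborhood to which the known Hessian estimates apply. The next result shows that the exceptional set can be nonempty, even at a transversal crossing of a polynomial phase.

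\begin{theorem}\label{thm:crit}
Let $n=3$ and
\[
\psi(x)=\frac{\pi}{2}+x_1-x_2x_3-8(x_2^2+x_3^2).
\]
On a neighborhood of the origin, \eqref{s} has a $C^1$ viscosity solution which is analytic away from the origin and has unbounded Hessian.
\end{theorem}

Below the critical value, a smooth phase permits fractal singular sets. Write $x=(x_1,y)$ with $y\in\re^{n-1}$.

\begin{theorem}\label{thm:frac}
Let $n\ge3$ and $|\Theta|<\Theta_c$. There is an analytic hypersurface $\Sigma=\{x_1=\phi(y)\}\cap B_1$ through the origin with the following property. For every relatively closed set $S\subset\Sigma$, every $k\in\mathbb N$ and every $\varepsilon>0$, there are a phase $\psi\in C^\infty(B_1)$ with $\|\psi-\Theta\|_{C^k(B_1)}<\varepsilon$ and a viscosity solution $u\in C^{1,1/3}(B_1)$ of \eqref{s} whose singular set is exactly $S$.
\end{theorem}

Thus the singular set can have any Hausdorff dimension in $[0,n-1]$. It can also be totally disconnected and have positive $(n-1)$-dimensional measure. The statement is modeled on Simon's theorem \cite{Si} for stable minimal hypersurfaces in smooth metrics. Our construction is much simpler, because the singularities are vertical tangencies of a smooth gradient graph.

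\smallskip
For constant critical and supercritical phases, gradient estimates are due to Warren--Yuan \cite{WaY}, and Hessian estimates in all dimensions to Wang--Yuan \cite{WY14}. Together they imply that viscosity solutions are analytic. Hessian estimates for variable phases $\psi\ge\Theta_c$ were proved by Bhattacharya \cite{B1,B2} for $C^{1,1}$ phases. The Lipschitz case was treated by Zhou \cite{Z} in the supercritical range and by Ding \cite{D} up to the critical value.

\smallskip
For constant subcritical phases, Nadirashvili--Vl\u{a}du\c{t} \cite{NV} and Wang--Yuan \cite{WY13} constructed singular $C^{1,\alpha}$ solutions. Mooney--Savin \cite{MS} constructed solutions that are not $C^1$, and Bhattacharya--Orriols--Skorobogatova \cite{BOS} found a singular $C^{1,1}$ solution in dimension five. In dimension three, Li--Wei \cite{LW} used a two-point function to prove a Lipschitz estimate below a sharp threshold for the height.

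\smallskip
The results here fall short of a regularity theory for subcritical phases. We do not determine whether, in every dimension, viscosity solutions are regular almost everywhere in the open set $\{|\psi|<\Theta_c\}$.

\smallskip
We prove Theorem \ref{thm:grad} by doubling the variables with a concave modulus, as in Ishii--Lions \cite{IL}. The concavity forces the phases of the two test matrices to differ by almost $\pi$. A cutoff function can close this gap only if its Hessian is of order $1/(\Theta_c-\psi)$ or larger. Under \eqref{par}, this leaves room for cutoffs that vanish near the origin and reach any prescribed height. Theorem \ref{thm:ae} uses the fact that $(\Theta_c-\psi)_+=o(r)$ on $r$-balls around almost every point of $\{\psi\ge\Theta_c\}$. Test functions with Hessian of order $1/r$ then see a critical or supercritical equation. The examples use a Legendre transform and the Cauchy--Kovalevskaya theorem, following \cite{NV,WY13,MS}.

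\section{Proof of the gradient estimate}

\textbf{Notation:} eigenvalues are ordered as $\lambda_1\ge\dots\ge\lambda_n$, and $\arccot$ takes values in $(0,\pi)$. We write $X[\xi]=\xi^TX\xi$, and use $F$ for symmetric matrices of any size. We set
\[
\delta(x)=(\Theta_c-\psi(x))_+,\qquad c_0=\frac1{8n}.
\]

We need two algebraic facts. The first is a variant of the inequality used in \cite{BMS}. If $\lambda_n(N)<0$, then
\[
F(N)=\Theta_c-\sum_{i<n}\arccot\lambda_i+\arctan\frac1{|\lambda_n|}.
\]
Consequently,
\begin{equation}\label{alg}
F(N)\ge\Theta_c-\delta,\quad\lambda_n<0
\qquad\Longrightarrow\qquad
\sum_{i<n}\arccot\lambda_i\le\delta+\frac1{|\lambda_n|}.
\end{equation}
The second is that, for $v\ne0$ and $\tau>0$,
\begin{equation}\label{rank}
F(X+\tau vv^T)-F(X)=\arg\big(1+i\tau\,v^T(I+iX)^{-1}v\big)\in(0,\pi).
\end{equation}
Indeed, $F(X)$ is a continuous branch of $\arg\det(I+iX)$, and the number in parentheses is the quotient of the two determinants. It equals $1$ at $\tau=0$ and has positive imaginary part for $\tau>0$.

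\begin{lemma}\label{lem:gap}
Let $|e|=1$ and $a\ge1$. Suppose that the symmetric matrices $X,Y$ satisfy
\[
X[\xi+te]-Y[\xi]\le-2at^2\qquad\text{for all }\xi\in\re^n,\ t\in\re.
\]
Then $\lambda_n(X)\le-2a$ and $F(Y)\ge F(X)+\pi-2/a$.
\end{lemma}

\begin{proof}
Taking $\xi=0$ gives $X[e]\le-2a$. Put $v=Xe\neq0$ and $c=-X[e]-a>0$. Then
\[
Y[\xi]\ge X[\xi+te]+at^2=X[\xi]+2t\,\xi\cdot v-ct^2.
\]
Maximizing in $t$, we find $Y\ge X+vv^T/c$. Let $e_j$ be the components of $e$ in an orthonormal eigenbasis of $X$, with eigenvalues $\lambda_j$. By \eqref{rank} and the monotonicity of $F$, the difference $F(Y)-F(X)$ is at least the argument of
\[
c+i\sum_j\frac{e_j^2\lambda_j^2}{1+i\lambda_j}
=-a+\sum_je_j^2\,\frac{-\lambda_j+i\lambda_j^2}{1+\lambda_j^2}.
\]
This number has real part at most $-a/2$ and imaginary part in $(0,1)$. Its argument is therefore at least $\pi-2/a$.
\end{proof}

\begin{proposition}\label{prop:two}
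Let $B$ be a ball, and let $u\in C(\overline B)$ be a viscosity solution of \eqref{s} in $B$ with $\osc_Bu\le M$. Let $\rho>0$, let $m\in C^2(\overline B)$ be nonnegative, and put $\mu=(\lambda_1(D^2m))_+$. Assume that
\begin{enumerate}
\item[(a)] $|\psi(x)-\psi(y)|\le1$ whenever $|x-y|\le\rho$;
\item[(b)] $u(x)-u(y)\le m(x)$ whenever $|x-y|\le\rho$ and $x$ or $y$ lies on $\pd B$;
\item[(c)] $\delta\mu\le c_0$ in $B$.
\end{enumerate}
Then for all $x,y\in\overline B$,
\begin{equation}\label{two}
u(x)-u(y)\le m(x)+L|x-y|,\qquad L=\frac{2M}{\rho}+32n\rho\,(1+\max\mu).
\end{equation}
\end{proposition}

\begin{proof}
The inequality is clear for $|x-y|\ge\rho$. Let $\omega(t)=Lt-Lt^2/(2\rho)$, and suppose that
\[
u(x)-m(x)-u(y)-\omega(|x-y|)
\]
has a positive maximum over $\{x,y\in\overline B:|x-y|\le\rho\}$. At a maximum point $(x,y)$, both points are interior by (b). We also have $0<|x-y|<\rho$, since $m\ge0$ and $\omega(\rho)\ge M$.

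Let $e=(x-y)/|x-y|$, and let $Z$ be the Hessian of $\omega(|\cdot|)$ at $x-y$, so that $Ze=-(L/\rho)e$. The theorem of sums \cite[Theorem 3.2]{CIL}, applied to $u-m$ and $u$, gives matrices $X,Y$ such that
\[
F(X+D^2m(x))\ge\psi(x),\qquad F(Y)\le\psi(y),
\]
and
\[
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\mathbf A+\frac{\rho}{4L}\mathbf A^2,
\qquad\mathbf A=\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix}.
\]
We evaluate this inequality on $(\xi+te,\xi)$. Writing $\mu=\mu(x)$, we obtain the hypothesis of Lemma \ref{lem:gap} with
\[
a=\frac{L}{4\rho}\ge\frac{1+\mu}{c_0}\ge24.
\]
Set $N=X+\mu I$, so that $F(N)\ge\psi(x)$. By the lemma and (a),
\begin{equation}\label{gap}
F(N)-F(X)\ge\psi(x)-\psi(y)+\pi-\frac2a>2.
\end{equation}

The left side of \eqref{gap} is at most $n\mu$, so $\mu>1/n$. Moreover,
\[
\lambda_n(N)\le-2a+\mu\le-a\le-\mu/c_0.
\]
By \eqref{alg} and (c), for $i<n$,
\[
\arccot\lambda_i(N)\le\frac{2c_0}{\mu}\le1,
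\qquad\text{hence}\qquad\lambda_i(N)\ge\frac{\mu}{4c_0}.
\]
It follows that $|t|\ge\mu/(8c_0)$ on each of the $n$ intervals $[\lambda_i(N)-\mu,\lambda_i(N)]$. Integrating $(1+t^2)^{-1}$ over these intervals, we get
\[
F(N)-F(X)\le\frac{64nc_0^2}{\mu}\le64n^2c_0^2=1.
\]
This contradicts \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
Let $M=\osc_{B_1}u$, $B=B_{3/4}$ and $\rho=1/(4K)$. Then (a) holds. Define
\[
s(x)=|x|^2-\frac{b\cdot x}{4K}.
\]
By \eqref{par} and $|b|\le K$, on $\overline B$ we have
\begin{equation}\label{sprop}
\delta\le4Ks_+,\qquad|Ds|\le2,\qquad s\ge\tfrac18\ \text{ where }|x|\ge\tfrac12.
\end{equation}
We take $m$ to be a function of $s$. Set
\[
\varepsilon=\frac{c_0}{24K},\qquad T=8e^{2M/\varepsilon},\qquad\sigma=\frac{e^{-T}}{2T}.
\]
Choose a continuous function $\chi:\re\to[0,1]$ which vanishes on $(-\infty,\sigma]$ and equals $1$ on $[2\sigma,\infty)$, and let
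\[
\ell(s)=\int_0^s\chi(t)\,\frac{dt}{t},\qquad
g(s)=\frac{\ell(s)}{1+s\ell(s)},\qquad
m(x)=\varepsilon\int_0^{s(x)}g(t)\,dt.
\]
Then $m$ is nonnegative and $C^2$, and it vanishes on $\{s\le\sigma\}\supset B_\sigma$.

For $s>\sigma$,
\[
0\le g\le\frac1s,\qquad g'=\frac{\ell'-\ell^2}{(1+s\ell)^2}\le\frac1s.
\]
Since $D^2m=\varepsilon g'\,Ds\otimes Ds+2\varepsilon gI$, we have $\mu\le6\varepsilon/s$ where $s>\sigma$, and $\mu=0$ elsewhere. By \eqref{sprop}, $\delta\mu\le24K\varepsilon=c_0$. This is (c).

For $s\ge1/T$ we have $\ell(s)\ge\log(s/2\sigma)\ge T$. Thus $s\ell\ge1$ and $g\ge1/(2s)$. It follows that, for $|x|\ge1/2$,
\[
m(x)\ge\frac{\varepsilon}{2}\int_{1/T}^{1/8}\frac{dt}{t}=M.
\]
This gives (b), because $\rho\le1/4$.

Proposition \ref{prop:two} now shows that $u$ is Lipschitz on $B_\sigma$ with constant at most $8KM+8n(1+1/\sigma)$. Since $T=8e^{384nKM}$, both this constant and $1/\sigma$ are bounded by \eqref{est}. The last assertion follows from Taylor's theorem, after replacing $(u,\psi)$ by $(-u,-\psi)$ if $\psi(0)<0$.
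\end{proof}

\begin{remark}
Condition \eqref{par} holds with $b=0$ whenever $\psi\ge\Theta_c$ in $B_1$. Hence Theorem \ref{thm:grad} covers the phases treated in \cite{BMS,CZZ}, although its dependence on the oscillation is much worse than the quadratic one in \cite{BMS}. We do not claim that \eqref{est} is optimal. We also do not know whether $|\psi(0)|\ge\Theta_c$ alone suffices for Lipschitz phases.
\end{remark}

\section{Proof of almost everywhere regularity}

We use two known results. The first is that viscosity solutions of \eqref{s} with constant phase in $[\Theta_c,n\pi/2)$ are analytic \cite{WaY,WY14}. The second is Savin's small perturbation theorem \cite{Sa}, in the inhomogeneous form of \cite{LZ,F}:

\smallskip
\noindent\emph{For each symmetric matrix $Q$ there is $\eta>0$ with the following property. Let $u$ be a viscosity solution of \eqref{s} in $B_1$, and let $P$ be a quadratic polynomial with $D^2P=Q$. If $|u-P|\le\eta$ in $B_1$ and $\|\psi-F(Q)\|_{C^{0,1/2}(B_1)}\le\eta$, then $u\in C^2(B_{1/2})$.}

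\begin{proof}[Proof of Theorem \ref{thm:ae}]
By symmetry, it suffices to consider $\{\psi\ge\Theta_c\}$. The function $\delta$ is nonnegative and locally Lipschitz, and it vanishes on this set. By Rademacher's theorem, almost every point of the set belongs to
\[
E=\{x_0:\ \delta(x_0)=0,\ \ \delta(x)=o(|x-x_0|)\text{ as }x\to x_0\}.
\]

\smallskip
\emph{Step 1: a qualitative Lipschitz bound.}
Let $B=B_{2R}(x_0)\Subset B_1$ and $z\in B_R(x_0)$. Take $m=\varepsilon|x-z|^2$ with $\varepsilon=c_0/(2n\pi)$. Condition (c) of Proposition \ref{prop:two} holds because $\delta\le n\pi$. By uniform continuity, there is $\rho\le R/2$, independent of $z$, such that (a) holds and $|u(x)-u(y)|\le\varepsilon R^2/4$ for $|x-y|\le\rho$. Then (b) holds as well. Evaluating \eqref{two} at $x=z$ shows that $u$ is Lipschitz on $B_R(x_0)$.

\smallskip
\emph{Step 2: touching from above.}
Let $\mathcal A$ be the set of points at which $u$ is locally touched from above by a quadratic polynomial. It is a countable union of compact sets. We claim that, for $x_0\in E$ and all small $r$,
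\begin{equation}\label{dens}
|\mathcal A\cap B_r(x_0)|\ge10^{-n}|B_r|.
\end{equation}
By the Lebesgue density theorem, this implies that almost every point of $E$ lies in $\mathcal A$.

We prove \eqref{dens} by sliding paraboloids, as in \cite{Sa}. Take $x_0=0$, and let $L\ge1$ be a Lipschitz constant for $u$ near $0$. Put $a=8L/r$ and $\delta_r=\sup_{B_{2r}}\delta$. Since $0\in E$, we have $a\ge1$ and $a\delta_r\le1/4$ for small $r$.

For small $\tau$, the sup-convolution $u^\tau$ is semiconvex and $L$-Lipschitz in $B_r$. It satisfies $F(D^2u^\tau)\ge\Theta_c-\delta_r$ almost everywhere there. Let $\Gamma_\tau$ be the set of maximum points in $\overline B_r$ of the functions
\[
u^\tau(x)-\frac a2|x-z|^2,\qquad z\in\overline B_{r/2}.
\]
Each such point is within $2L/a=r/4$ of $z$, so $\Gamma_\tau\subset\overline B_{3r/4}$. Almost everywhere on $\Gamma_\tau$ we have $D^2u^\tau\le aI$. If $\lambda_n<0$ at such a point, then \eqref{alg} gives
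\[
\frac1{|\lambda_n|}\ge\arccot a-\delta_r\ge\frac1{4a}.
\]
Hence $0\le I-D^2u^\tau/a\le5I$ almost everywhere on $\Gamma_\tau$.

The map $x\mapsto x-Du^\tau(x)/a$ is Lipschitz on $\Gamma_\tau$, and its image is $\overline B_{r/2}$. The area formula gives $|B_{r/2}|\le5^n|\Gamma_\tau|$. Since $u^\tau\to u$ uniformly, the set $\limsup_j\Gamma_{1/j}$ is contained in $\mathcal A$. This proves \eqref{dens}.

\smallskip
\emph{Step 3: quadratic growth along a sequence.}
Fix a point of $E\cap\mathcal A$, which we take to be $0$. After subtracting an affine function,
\[
u(0)=0,\qquad u\le C|x|^2\ \text{ near }0.
\]
Let $M(r)=\osc_{B_r}u$. For any sequence $r_k\to0$, set
\[
u_k(x)=\frac{u(r_kx)}{r_k^2},\qquad
\Lambda_k=1+\frac{M(4r_k)}{r_k^2},\qquad
\delta_k=\sup_{B_{4r_k}}\delta.
\]
The function $u_k$ solves \eqref{s} in $B_4$ with phase $\psi(r_kx)$. By Step 1, $\Lambda_k\le C/r_k$, and therefore
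\begin{equation}\label{small}
\Lambda_k\delta_k\to0.
\end{equation}
For large $k$, Proposition \ref{prop:two} thus applies to $u_k$ with $B=B_4$, $\rho=1$ and $m=\Lambda_k|x-z|^2$, for each $z\in\overline B_2$. It gives
\begin{equation}\label{lip}
\|Du_k\|_{L^\infty(B_2)}\le C(n)\Lambda_k.
\end{equation}

We claim that $\liminf_{r\to0}M(r)/r^2<\infty$. Suppose instead that $M(r)/r^2\to\infty$. Then we can choose $r_k\to0$ with $M(4r_k)\le16M(r_k)$, and $\Lambda_k\to\infty$. By \eqref{lip}, a subsequence of $u_k/\Lambda_k$ converges uniformly in $B_2$ to a function $v$ with
\begin{equation}\label{v}
v\le0,\qquad v(0)=0,\qquad\osc_{B_1}v\ge\tfrac1{16}.
\end{equation}
If a quadratic polynomial with Hessian $Q$ touches $v$ strictly from above, then $F(\Lambda_kQ)\ge\Theta_c-\delta_k$ for large $k$. When $\lambda_n(Q)<0$, inequality \eqref{alg} reads
\[
\sum_{i<n}\Lambda_k\arccot(\Lambda_k\lambda_i(Q))\le\Lambda_k\delta_k+\frac1{|\lambda_n(Q)|}.
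\]
Letting $k\to\infty$ and using \eqref{small}, we find $\lambda_i(Q)\ge|\lambda_n(Q)|$ for $i<n$. So $\tr Q\ge0$ in all cases, and $v$ is subharmonic. Now \eqref{v} contradicts the strong maximum principle, and the claim follows.

\smallskip
\emph{Step 4: regularity.}
By Step 3, we can choose $r_k\to0$ so that $\Lambda_k$ is bounded. By \eqref{lip}, a subsequence of $u_k$ converges uniformly in $B_2$ to a viscosity solution $u_\infty$ with constant phase $\psi(0)\ge\Theta_c$. This solution is analytic. Let $P$ be its second order Taylor polynomial at $0$, so that $F(D^2P)=\psi(0)$. Let $\eta$ be the constant in the small perturbation theorem for $D^2P$.

Fix $t\in(0,1)$ such that $|u_\infty-P|\le\eta t^2/2$ in $B_t$. For large $k$, the function $t^{-2}u_k(tx)$ is within $\eta$ of $t^{-2}P(tx)$ in $B_1$. Its phase $\psi(r_ktx)$ is within $\eta$ of $\psi(0)$ in $C^{0,1/2}(B_1)$. Hence $u$ is $C^2$ near $0$.
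\end{proof}

\section{Construction of the singular solutions}

We use a Legendre transform in the variable $x_1$. Let $w(s,y)$ be smooth on the closure of a cylinder $\mathcal Q=\{|s|<r,\ |y|<r\}\subset\re\times\re^{n-1}$. Write
\[
h=w_{ss},\qquad v=D_yw_s,\qquad A=-D_y^2w,\qquad B=D_y^2w_s,
\]
and define
\begin{equation}\label{leg}
\Phi(s,y)=(w_s,y),\qquad u\circ\Phi=sw_s-w.
\end{equation}
Where $h>0$, differentiation gives
\[
Du\circ\Phi=(s,-D_yw),\qquad
D^2u\circ\Phi=\begin{pmatrix}0&0\\0&A\end{pmatrix}+\frac1h\,\zeta\zeta^T,\qquad\zeta=(1,-v).
\]
By \eqref{rank}, $F(D^2u)\circ\Phi=\cF(h,v,A)$, where
\begin{equation}\label{cF}
\cF(h,v,A)=\frac\pi2+F(A)-\arctan\frac{h+v^TA(I+A^2)^{-1}v}{1+v^T(I+A^2)^{-1}v}.
\end{equation}
The function $\cF$ is analytic for all $(h,v,A)$, and $\cF_h<0$.

\begin{lemma}\label{lem:leg}
Suppose that $h>0$ for $s\ne0$. Then $\Phi$ is a homeomorphism of $\mathcal Q$ onto an open set $\Omega$. Formula \eqref{leg} defines a $C^1$ viscosity solution of \eqref{s} in $\Omega$, with phase $\cF(h,v,A)\circ\Phi^{-1}$. It is smooth outside $\Phi(\{h=0\})$, and its Hessian is unbounded near every point of that set.
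\end{lemma}

\begin{proof}
The first assertion holds because $w_s$ is strictly increasing in $s$. For $\tau>0$, the function $w+\tau s^2/2$ gives a diffeomorphism $\Phi_\tau$ whose image contains $\Omega$. It also gives a smooth function $u_\tau$ with phase $\cF(h+\tau,v,A)\circ\Phi_\tau^{-1}$. As $\tau\to0$, we have $\Phi_\tau^{-1}\to\Phi^{-1}$ locally uniformly. Thus $u_\tau$, $Du_\tau$ and the phases converge locally uniformly, and $u$ is a $C^1$ viscosity solution. The last assertion follows from the inverse function theorem and $u_{11}\circ\Phi=1/h$.
\end{proof}

We therefore look for solutions of
\begin{equation}\label{w0}
\cF(h,v,A)=\psi(w_s,y).
\end{equation}
Differentiating once and twice in $s$, we obtain
\begin{gather}
\cF_hh_s+\cF_v\cdot D_yh-\cF_A:B=\psi_{x_1}h,\label{w1}\\
\cF_hh_{ss}+\cF_v\cdot D_yh_s-\cF_A:D^2_yh+D^2\cF(\Xi,\Xi)=\psi_{x_1}h_s+\psi_{x_1x_1}h^2,\label{w2}
\end{gather}
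where $\Xi=(h_s,D_yh,-B)$.

\begin{lemma}\label{lem:ck}
Let $A_0$ be a diagonal matrix of size $n-1$. Let $\psi(x)$ and $h_0(y)$ be analytic near the origin, with $\psi(0)=\pi/2+F(A_0)$ and $h_0(0)=0$. Then \eqref{w0} has an analytic solution near the origin such that
\[
h(0,y)=h_0(y),\quad h_s(0,y)=0,\quad A(0,0)=A_0,\quad w_s(0,y)=y_1y_2+O(|y|^3).
\]
\end{lemma}

\begin{proof}
We first find the Cauchy data $f=w(0,\cdot)$ and $\phi=w_s(0,\cdot)$ by solving
\begin{equation}\label{sys}
\begin{aligned}
\cF(h_0,D\phi,-D^2f)&=\psi(\phi,y),\\
\cF_v\cdot Dh_0-\cF_A:D^2\phi&=\psi_{x_1}(\phi,y)\,h_0.
\end{aligned}
\end{equation}
Here the derivatives of $\cF$ are evaluated at $(h_0,D\phi,-D^2f)$. At $(0,0,A_0)$ we have
\[
\cF_h=-1,\qquad\cF_v=0,\qquad\cF_A=(I+A_0^2)^{-1}.
\]
So the pair $(-A_0[y]/2,\ y_1y_2)$ satisfies \eqref{sys} at $y=0$. Near its jet, the first equation can be solved for $f_{y_1y_1}$, and then the second for $\phi_{y_1y_1}$. The Cauchy--Kovalevskaya theorem gives an analytic solution $(f,\phi)$ with the same Cauchy data on $\{y_1=0\}$ as this pair, and with the same second order jet at $0$.

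Since $\cF_h\ne0$, the same theorem gives a solution of \eqref{w0} with Cauchy data $(f,\phi)$ on $\{s=0\}$. Comparing \eqref{w0} and \eqref{w1} with \eqref{sys}, we find $h=h_0$ and $h_s=0$ on $\{s=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Here $y=(x_2,x_3)$ and $\psi=\pi/2+x_1-y_1y_2-8|y|^2$. Apply Lemma \ref{lem:ck} with
\[
A_0=0,\qquad h_0=\tfrac98|y|^4.
\]
Let $\varrho=|(s,y)|$. Then $h=O(\varrho^2)$, both $v$ and $A$ are $O(\varrho)$, and
\[
\det B=-1+O(\varrho),\qquad w_s=y_1y_2+O(\varrho^3).
\]
From \eqref{cF} and $F(A)=\tr A-\frac13\tr A^3+O(|A|^5)$, we have along the solution
\begin{gather*}
\cF=\tfrac\pi2+\tr A-h+O(\varrho^3),\qquad
D_A^2\cF(B,B)=-2\tr(AB^2)+O(\varrho^3),\\
\cF_h=-1+O(\varrho^2),\qquad\cF_v=O(\varrho^2),\qquad\cF_A=I+O(\varrho^2).
\end{gather*}
Equations \eqref{w0} and \eqref{w1} give
\[
\tr A=h-8|y|^2+O(\varrho^3),\qquad\tr B=-h_s+O(\varrho^2).
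\]
For $2\times2$ matrices, $B^2=(\tr B)B-(\det B)I$. Therefore
\[
D_A^2\cF(B,B)=16|y|^2-2h+O(\varrho|h_s|+\varrho^3).
\]
Every other term of $D^2\cF(\Xi,\Xi)$ contains a first derivative of $h$. Thus \eqref{w2} becomes, with derivatives taken in $(s,y)$,
\begin{equation}\label{lap}
\Delta h=16|y|^2+O\big(\varrho^2|D^2h|+|Dh|+|h|+\varrho^3\big).
\end{equation}

Let $d\le4$ be the degree of the lowest homogeneous part of $h$. If $d\le3$, then by \eqref{lap} this part is harmonic. It has zero Cauchy data on $\{s=0\}$, so it vanishes, which is a contradiction. Hence $d=4$. The quartic part has Laplacian $16|y|^2$ and Cauchy data $(\frac98|y|^4,0)$, and these determine it:
\[
h=\tfrac98|y|^4-s^2|y|^2+\tfrac13s^4+O(\varrho^5).
\]
Since $1<4\cdot\frac98\cdot\frac13$, we have $h\ge c\varrho^4$ near the origin, while $h(0)=0$. Lemma \ref{lem:leg} gives the required solution. It is analytic away from the origin because $\Phi$ is a local analytic diffeomorphism there.
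\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frac}]
\emph{Step 1: a solution singular along a hypersurface.}
Since $|\Theta|<\Theta_c$, the number $\Theta-\pi/2$ lies in $(-(n-1)\pi/2,(n-3)\pi/2)$. We can therefore choose $A_0=\operatorname{diag}(a_1,\dots,a_{n-1})$ with
\[
F(A_0)=\Theta-\frac\pi2,\qquad a_1=a_2<0.
\]
Let $w^0$ be given by Lemma \ref{lem:ck} with $\psi\equiv\Theta$ and $h_0\equiv0$. Let $(f,\phi)$ be its Cauchy data, and let $h^0=w^0_{ss}$.

At the origin, $B$ equals $B_0=D^2(y_1y_2)$. The upper $2\times2$ block of $I+i(A_0+tB_0)$ has determinant $1-a_1a_2+t^2+i(a_1+a_2)$. Hence \eqref{w2} gives
\[
h^0_{ss}(0)=D^2F(A_0)(B_0,B_0)=\frac{-2(a_1+a_2)}{(1+a_1^2)(1+a_2^2)}=:\kappa>0.
\]
Fix a small cylinder $\mathcal Q$ on whose closure $h^0_{ss}\ge3\kappa/4$. Fix also $r_0>0$ such that $\overline B_{r_0}$ lies in the image of $\mathcal Q$ under the corresponding map $\Phi$.

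The equation is preserved by the scaling $r_0^{-2}u(r_0x)$, $\psi(r_0x)$. It thus suffices to prove the theorem in $B_{r_0}$, for the hypersurface $\Sigma=\{x_1=\phi(y)\}$. Write the given set as $\{(\phi(y),y):y\in S'\}\cap B_{r_0}$, where $S'\subset\re^{n-1}$ is closed.

\smallskip
\emph{Step 2: a formal perturbation.}
Choose a smooth function $g\ge0$ on $\re^{n-1}$, bounded together with each of its derivatives, whose zero set is $S'$. We use the interpolation inequality \cite[Lemma 7.7.2]{H}, which also drives the proof in \cite{BMS}:
\begin{equation}\label{interp}
|Dg|^2\le2\|D^2g\|_{L^\infty}\,g.
\end{equation}
For small $t\ge0$, consider the equation $\cF(h,v,A)=\Theta-tg(y)$ with the same Cauchy data $(f,\phi)$. Since $\cF_h\ne0$, it recursively determines a formal power series in $s$. The coefficients are smooth functions of $(t,y)$. Borel's lemma gives a function $w^t(s,y)$, smooth in $(t,s,y)$, with this Taylor series. After subtracting a function of $(s,y)$ that is flat on $\{s=0\}$, we may assume that it equals $w^0$ at $t=0$.

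From now on, $h,v,A$ and $\Phi$ refer to $w^t$, and constants may depend on $g$. The error
\[
R=\cF(h,v,A)-\Theta+tg
\]
is smooth, flat on $\{s=0\}$, and zero at $t=0$. Consequently, for all $\beta$ and $N$,
\begin{equation}\label{flat}
|\pd_{s,y}^\beta R|\le C_{\beta,N}\,t\,|s|^N\qquad\text{on }\mathcal Q.
\end{equation}

On $\{s=0\}$, the quantities $v$, $A$ and $B$ do not depend on $t$. Since $-1\le\cF_h<0$, we have
\[
h(0,y)=t\,g(y)\,q(t,y)
\]
with $q$ smooth and $q\ge1$. Equation \eqref{w1} holds on $\{s=0\}$ with zero right side. There $\cF_A(0,v,A):B=0$, by \eqref{sys}. Using \eqref{interp}, we get
\[
|h_s(0,y)|\le C\big(|h(0,y)|+|D_yh(0,y)|\big)\le Ct\sqrt{g(y)}.
\]
For small $t$ we also have $h_{ss}\ge\kappa/2$ on $\mathcal Q$. Taylor's theorem yields
\begin{equation}\label{hlow}
h\ge tg-Ct\sqrt g\,|s|+\frac\kappa4s^2\ge\frac t2\,g+\frac\kappa8s^2.
\end{equation}
So for small $t>0$, the function $h$ vanishes exactly on $(\{0\}\times S')\cap\mathcal Q$. Moreover, $\Phi(\mathcal Q)$ still contains $\overline B_{r_0}$.

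Lemma \ref{lem:leg} gives a viscosity solution $u$ with the required singular set, and with phase
\[
\psi=\Theta-tg(y)+R\circ\Phi^{-1}.
\]
By \eqref{hlow}, $|w^t_s(s,y)-w^t_s(s',y)|\ge c|s-s'|^3$. Hence $\Phi^{-1}$, and with it $Du$, is $C^{0,1/3}$.

\smallskip
\emph{Step 3: the phase is smooth.}
Off $\Sigma=\Phi(\{s=0\})$, the coordinate vector fields in $x$ pull back to
\[
h^{-1}\pd_s\qquad\text{and}\qquad\pd_{y_j}-v_jh^{-1}\pd_s.
\]
By \eqref{hlow}, each application of these costs only a fixed power of $|s|$. In view of \eqref{flat}, every $x$-derivative of $R\circ\Phi^{-1}$ is $O(t|s|)$ off $\Sigma$. All of them therefore extend continuously by zero across the smooth hypersurface $\Sigma$. It follows that $\psi\in C^\infty$ and $\|\psi-\Theta\|_{C^k}\le C_kt$. Taking $t$ small completes the proof.
\end{proof}

\begin{remark}
In both constructions the gradient graph is a smooth submanifold, parametrized by $(s,y)\mapsto(w_s,y,s,-D_yw)$. For a $C^1$ solution with smooth gradient graph, the singular points are critical values of the projection to $x$. By the Sard--Federer theorem \cite[3.4.3]{Fe}, they form a set of Hausdorff dimension at most $n-1$. Theorem \ref{thm:frac} therefore realizes every dimension that is possible for such solutions.
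\end{remark}

\end{document}
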